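\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathsf{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Refined invariant series for plumbed $3$-manifolds]{Weyl chambers and refined invariant series\\ for plumbed $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K31 (primary), 57K16, 33D52, 17B22 (secondary)}
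\keywords{Quantum invariants of $3$-manifolds, plumbed $3$-manifolds, Macdonald polynomials, refined Chern--Simons theory, radial limits}

\begin{abstract}
We construct a Macdonald refinement of the BPS $q$-series $\widehat{Z}(q)$ for all negative-definite plumbed $3$-manifolds and all simply-laced root lattices, and we prove that its radial limits are the refined Chern--Simons invariants. Such a refinement was predicted for Seifert manifolds by Gukov--Putrov--Vafa, who computed it for plumbings with one vertex. Following Moore--Tarasca, we work with one Weyl chamber at each vertex. Every choice of chambers gives an invariant series with the required radial limits, and one choice extends to an invariant series in two independent variables $q$ and $t$. The examples include lens spaces and a Brieskorn sphere.
\end{abstract}

\maketitle

\section*{Introduction}

The series $\widehat{Z}_a(q)$ of Gukov--Pei--Putrov--Vafa \cite{GPPV} and Gukov--Manolescu \cite{GM} were introduced to extend the Witten--Reshetikhin--Turaev (WRT) invariants from roots of unity to the unit disk. They are defined for negative-definite plumbed $3$-manifolds, and Park \cite{Par} extended them to arbitrary root lattices. Their radial limits are known to recover the WRT invariants for the root lattice $A_1$ by Murakami \cite{Mur}, and for Seifert homology spheres in higher rank by Murakami--Terashima \cite{MuT}.

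The physical construction predicts a second variable. For Seifert manifolds, Chern--Simons theory has a refinement in which Macdonald polynomials with parameters $q$ and $t$ replace the Weyl characters \cite{AS1,AS2}. The series $\widehat{Z}_a(q)$ should have a matching refinement \cite{GPV,GPPV}, and this has been computed when the plumbing has a single vertex. The problem is thus to find invariant series, built from integer coefficients, which return $\widehat{Z}_a(q)$ at $t=q$, extend the one-vertex formula, and have the refined Chern--Simons invariants as radial limits. To our knowledge, it has been open for every manifold with three singular fibers, including the Poincar\'e sphere.

We solve this problem for all negative-definite plumbing trees $\Gamma$, whether or not the resulting manifold $M$ is Seifert. Let $V$ be the vertex set of $\Gamma$, and let $Q$ be a simply-laced root lattice with Weyl group $W$ and Coxeter number $h$. For integers $k\geq1$ and $n\geq0$, the refined Chern--Simons invariant $\tau^{(k)}_n(M)$ is defined at $q=e^{2\pi i/(n+kh)}$ and $t=q^k$ (see \S\ref{sec:RCS}). To a class $a\in H_1(M;Q)$ and an assignment $\xi\in W^V$ of Weyl chambers to the vertices, we attach a series $\Y^{(k)}_{\xi,a}(q)$, and we set
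\[
\widehat{Z}^{(k)}_a(q):=\frac{1}{|W^V|}\sum_{\xi\in W^V}\Y^{(k)}_{\xi,a}(q).
\]
In the next statement, $\Omega(a)$ is the Gauss sum \eqref{eq:Omega}, which equals $1$ for integral homology spheres.

\begin{thm}\label{thm:one}
For a negative-definite plumbing tree, a simply-laced root lattice, and an integer $k\geq 1$:
\begin{enumerate}[(i)]
\item Each $\Y^{(k)}_{\xi,a}(q)$ is a rational power of $q$ times a Laurent series with integer coefficients. It converges for $0<|q|<1$ and is invariant under the Neumann moves between negative-definite trees. Hence $\widehat{Z}^{(k)}_a(q)$ is invariant as well.
\item One has $\widehat{Z}^{(1)}_a(q)=\widehat{Z}_a(q)$. For a tree with one vertex, $\widehat{Z}^{(k)}_a(q)$ is the refined series of \cite{GPV,GPPV} at $t=q^k$, up to normalization.
\item For every level $n\geq0$ and every $\xi\in W^V$, one has the radial limit
\[
\tau^{(k)}_n(M)=\lim_{q\to e^{2\pi i/(n+kh)}}\ \frac{1}{\widehat{Z}^{(k)}(S^3;q)}\sum_{a\in H_1(M;Q)}\Omega(a)\,\Y^{(k)}_{\xi,a}(q).
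\]
In particular, the same holds with $\widehat{Z}^{(k)}_a$ in place of $\Y^{(k)}_{\xi,a}$.
\end{enumerate}
\end{thm}

The starting point of this work is the paper of Moore--Tarasca \cite{MT}. They write $\widehat{Z}_a(q)$ as an average of series in which the inverse Weyl denominator at each vertex is expanded in one chamber. They show that each summand is invariant by itself, and they characterize the expansions through the identities imposed by the Neumann moves. Their summands are the case $k=1$ of ours. For $k\geq2$ the edges carry weights too, and vertices of degree $2$ acquire poles, so that none of the vertex weights in \cite{MT} can be kept. The chamber decomposition survives, however.

It also allows one to free the variable $t$. Within a single chamber, the identity imposed by blowing up an edge becomes a recursion, which determines the edge weight for arbitrary $t$. Write $\mathbf{1}\in W^V$ for the constant assignment.

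\begin{thm}\label{thm:two}
For $a\in H_1(M;Q)$, there is a series $\Y_a(q,t)$ which lies in $\ZZ[t^{\pm1}][[q]]$ up to rational powers of $q$ and $t$, converges for $0<|q|<1$ and $t\neq0$, and is invariant under the Neumann moves between negative-definite trees. For an invariant $\Delta_\Gamma\in\mathbb{Q}$, it satisfies
\[
\Y^{(k)}_{\mathbf{1},a}(q)=q^{k^2\Delta_\Gamma}\,\Y_a(q,q^k)\qquad\mbox{for all $k\geq1$.}
\]
\end{thm}

Thus one series in two variables recovers the refined Chern--Simons invariants for all $k$ and all levels. For Seifert manifolds, it gives back $\widehat{Z}_a(q)$ at $t=q$ after symmetrizing the label $a$ (see \S\ref{sec:relation}). We compare it with the one-vertex series of \cite{GPV,GPPV} only at $t=q^k$, and we do not construct a homology theory. The two-variable series of Akhmechet--Johnson--Krushkal \cite{AJK} is a different deformation, obtained by weighting the terms of $\widehat{Z}_a(q)$ by powers of a new variable.

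Besides \cite{MT}, we rely on the following earlier work. The edge weights for $t=q^k$ are Chalykh's Baker--Akhiezer functions \cite{Cha}, and we use the Gaussian identity for them proved by Chalykh--Etingof \cite{CE}, which extends results of Cherednik and of Etingof--Varchenko \cite{EV}. The use of Gauss sum reciprocity comes from \cite{GPPV}, and the strategy of pruning the tree from its leaves comes from \cite{Mur}. The cancellation of poles in Lemma~\ref{lem:prune} adapts the divisibility argument behind the Weyl character formula of \cite{Cha} to a formal neighborhood of a root of unity.

\subsection*{Structure of the paper}
We fix notation and state the results we quote in \S\ref{sec:background}. The weights for arbitrary $t$ are constructed in \S\ref{sec:adm}, and the series are defined in \S\ref{sec:series}. Invariance is proved in \S\ref{sec:inv}, which completes the proof of Theorem~\ref{thm:two}. The radial limits are computed in \S\ref{sec:limits}, and \S\ref{sec:examples} contains examples.

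\section{Notation and background}\label{sec:background}

This section collects what we need about root lattices, plumbings, Baker--Akhiezer functions, and refined Chern--Simons invariants.

\subsection{Root lattices}
Let $\Delta$ be an irreducible simply-laced root system of rank $r$, with $\langle\alpha,\alpha\rangle=2$ for $\alpha\in\Delta$. Its root lattice $Q$ is even, and the dual lattice is the weight lattice $P$. Fix positive roots $\Delta^+$. Let $Q_+$ be the monoid they generate, $P_+$ the set of dominant weights, $\rho$ the Weyl vector, and $\theta$ the highest root, so that $h=\langle\rho,\theta\rangle+1$. We write $\ell^2:=\langle\ell,\ell\rangle$ and $\hgt\gamma:=\langle\rho,\gamma\rangle$.

The variables $x,y,z$ range over the torus $\operatorname{Hom}(P,\CC^\times)$, and $z^\ell$ is the value of $z$ at $\ell\in P$. Rational powers of $q$ are defined by a choice of $\log q$. For $\mu\in P$, the point $q^\mu$ of the torus is $\ell\mapsto q^{\langle\mu,\ell\rangle}$. For an integer $k\geq1$, set $m:=k-1$ and
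\[
D_k(z):=z^{-(2k-1)\rho}\prod_{\alpha\in\Delta^+}\prod_{|j|<k}(1-q^jz^\alpha),\qquad \nabla(z):=D_1(z)D_k(z).
\]
One has $D_k(wz)=\sgn(w)D_k(z)$ for $w\in W$. The polynomial $D_1$ is the Weyl denominator, and $\nabla$ is the Macdonald weight at $t=q^k$ up to a factor $\pm q^{c}$.

Consider a Laurent polynomial divided by a power of $D_k$. Its \emph{expansion in the chamber $w\in W$} is its Laurent expansion on the domain
\begin{equation}\label{eq:domain}
|z^\alpha|<|q|^{m}\qquad\mbox{for all $\alpha\in w\Delta^+$.}
\end{equation}
It is obtained by expanding each factor of $1/D_k$ as a geometric series. For $k=1$, the expansions of $1/D_1$ are the Weyl twists of the Kostant series used in \cite{MT}.

The \emph{Gaussian transform} in the variable $x$ is
\[
\G_y\Big[\sum_\ell g_\ell\, x^\ell\Big]:=\sum_\ell g_\ell\, q^{\ell^2/2}y^\ell,
\]
where the $g_\ell$ may depend on variables other than $x$. It satisfies
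\begin{equation}\label{eq:shift}
\G_y[x^\mu g]=q^{\mu^2/2}\,y^\mu\,\G_{yq^\mu}[g]\qquad\mbox{for $\mu\in P$.}
\end{equation}

\subsection{Plumbings}
Let $\Gamma$ be a tree with vertex set $V$, edge set $E$, and integer weights $b_v$, and let $s:=|V|$. The framing matrix $B$ has diagonal entries $b_v$, entries $1$ for the edges, and entries $0$ elsewhere. We always assume that $B$ is negative definite. The plumbed manifold $M$ has
\[
H:=H_1(M;Q)=Q^V/BQ^V.
\]
Extend $\langle\,,\rangle$ to $P^V$ as an orthogonal sum, and define
\[
(\ell,\ell')_B:=-\langle\ell,B^{-1}\ell'\rangle,\qquad \delta:=\big((\deg v-2)\rho\big)_{v\in V}\in P^V.
\]
The form $(\,,)_B$ is positive definite. We write $\bullet$ for the tree with one vertex of weight $-1$, which presents $S^3$.

\subsection{Neumann moves}
The move (A$-$) inserts a new vertex of weight $-1$ in the middle of an edge. The move (B$-$) attaches a new leaf of weight $-1$. In both cases, the weight of each neighbor of the new vertex drops by $1$. Two negative-definite trees present the same oriented manifold if and only if they are related by these moves and their inverses \cite{Neu}.

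Let $\Gamma_\circ$ be obtained from $\Gamma$ by one move. Call the new vertex $0$, and mark all data of $\Gamma_\circ$ with the subscript $\circ$. Define $\pi\colon P^{V_\circ}\to P^V$ by $\pi(\ell)_v=\ell_v+\ell_0$ if $v$ is adjacent to $0$, and $\pi(\ell)_v=\ell_v$ otherwise.

\begin{lemma}\label{lem:move}
One has $\pi(\delta_\circ)=\delta$ and
\begin{equation}\label{eq:schur}
(\ell,\ell')_{B_\circ}=\langle\ell_0,\ell'_0\rangle+(\pi\ell,\pi\ell')_B.
\end{equation}
The map $\pi$ induces an isomorphism $H_\circ\cong H$. The integer $3s+\tr B$ is unchanged by \textup{(A$-$)} and grows by $1$ under \textup{(B$-$)}.
\end{lemma}

\begin{proof}
The matrix $B$ is the Schur complement of the entry $-1$ at the vertex $0$ of $B_\circ$, so block inversion gives \eqref{eq:schur}. The map $\pi\colon Q^{V_\circ}\to Q^V$ is onto, and its kernel is $Q$ times the column of $B_\circ$ indexed by $0$. It sends the other columns of $B_\circ$ to those of $B$, hence it identifies $H_\circ$ with $H$. The remaining claims follow by counting degrees and weights.
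\end{proof}

As in \cite{MT}, invariance of a family of series indexed by $H$ is understood with respect to these isomorphisms.

\subsection{Baker--Akhiezer functions}\label{sec:BA}
Let $\mathsf{P}_\lambda(z)$, for $\lambda\in P_+$, be the monic Macdonald polynomials with parameters $q$ and $t=q^k$. Set
\[
p(z):=\prod_{\alpha\in\Delta^+}\prod_{j=1}^{m}(1-q^jz^\alpha).
\]

\begin{theorem}[{\cite{Cha}, \cite[\S\S3 and 5]{CE}}]\label{thm:BA}
For $0<q<1$, there is a Laurent polynomial $\psi(y,z)$ with the following properties:
\begin{enumerate}[label=\textup{(BA\arabic*)}]
\item\label{BA1} The exponents of $(yz)^{m\rho}\psi(y,z)$ lie in $Q_+\times Q_+$, and the coefficient of $y^0$ in this polynomial is $p(z)$.
\item\label{BA2} One has $\psi(y,z)=\psi(z,y)=\psi(wy,wz)$ for $w\in W$.
\item\label{BA3} For $\alpha\in\Delta$ and $|j|<k$, one has $\psi(y,s_\alpha z)=y^{j\alpha}\psi(y,z)$ whenever $z^\alpha=q^j$. Here $s_\alpha$ is the reflection in $\alpha$.
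\item\label{BA4} For $\mu\in P$, let $A_\mu(z):=\sum_{w\in W}\sgn(w)\,z^{w\mu}\psi(z,q^{w\mu})$. For $\lambda\in P_+$, there is a constant $c_\lambda$ such that $A_{\lambda+k\rho}=c_\lambda D_k\mathsf{P}_\lambda$.
\item\label{BA5} With $1/D_k(x)$ expanded in any chamber, one has
\[
\G_{yz}\Big[\frac{D_1(x)}{D_k(x)}\,\psi(x,y)\,\psi(x,z)\Big]=\psi(y,z).
\]
\end{enumerate}
\end{theorem}

To compare with \cite{CE}, take all multiplicities there equal to $m$. The function $\Psi(\lambda,u):=q^{\langle\lambda,u\rangle}\psi(q^\lambda,q^u)$ is a constant multiple of the normalized Baker--Akhiezer function. Property \ref{BA3} is its defining condition, and \ref{BA4} is the generalized Weyl character formula. The Cherednik--Macdonald--Mehta identity of \cite[\S5]{CE} states that the integral of
\[
\Psi(\lambda,u)\,\Psi(\mu,u)\,\frac{D_1(q^u)}{D_k(q^u)}\,q^{-u^2/2}
\]
over an imaginary subspace shifted far into a chamber is a constant multiple of $q^{(\lambda^2+\mu^2)/2}\Psi(\lambda,\mu)$. Integrating term by term gives \ref{BA5} up to a constant. The constant is $1$ for the chamber $1\in W$ by \ref{BA1}, and then for all chambers by \ref{BA2}.

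For $k=1$, one has $\psi=1$. For $Q=A_1$ and $k=2$, one has
\[
\psi(y,z)=(yz)^{-\rho}\big(1-qy^\alpha-qz^\alpha+y^\alpha z^\alpha\big).
\]

Let $w_0$ be the longest element of $W$. The coefficient of $z^{-(2k-1)\rho}$ in $A_{k\rho}$ comes from $w=w_0$ alone. This gives the value of $c_0$, and we define $\eta$ in terms of it:
\begin{equation}\label{eq:eta}
c_0=\sgn(w_0)\,q^{mk\rho^2}p(q^{-k\rho})\neq0,\qquad \eta(q):=\frac{D_k(q^{k\rho})}{c_0}.
\end{equation}

\begin{lemma}\label{lem:leaf}
One has
\begin{equation}\label{eq:leaf}
\G_y\big[D_1(x)\psi(x,y)\big]=q^{k^2\rho^2/2}D_k(y)
\qquad\mbox{and}\qquad
\G_1[\nabla(x)]=|W|\,q^{k^2\rho^2}\eta(q).
\end{equation}
\end{lemma}

\begin{proof}
Set $z=q^\mu$ in \ref{BA5} and apply \eqref{eq:shift}:
\[
\G_y\Big[\frac{D_1(x)}{D_k(x)}\,\psi(x,y)\,x^\mu\psi(x,q^\mu)\Big]=q^{\mu^2/2}y^\mu\psi(y,q^\mu).
\]
Sum over $\mu=wk\rho$ with the signs $\sgn(w)$. Since $A_{k\rho}=c_0D_k$, this gives the first identity. Next, $c_0\nabla=D_1A_{k\rho}$. By \eqref{eq:shift} and the first identity,
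\[
c_0\,\G_1[\nabla]=\sum_{w\in W}\sgn(w)\,q^{k^2\rho^2}D_k(q^{wk\rho})=|W|\,q^{k^2\rho^2}D_k(q^{k\rho}).\qedhere
\]
\end{proof}

\subsection{Refined Chern--Simons invariants}\label{sec:RCS}
Fix a level $n\geq0$. Let
\[
\kappa:=n+kh,\qquad \zeta:=e^{2\pi i/\kappa},\qquad P_n:=\{\lambda\in P_+:\langle\lambda,\theta\rangle\leq n\},
\]
where $\zeta^c$ means $e^{2\pi ic/\kappa}$. The refined modular data \cite{Che,Kir,AS1,AS2} are the values at $q=\zeta$ of
\[
S_{\lambda\lambda'}=\mathsf{P}_\lambda(q^{k\rho})\,\mathsf{P}_{\lambda'}(q^{\lambda+k\rho}),\qquad T_\lambda=q^{\langle\lambda,\lambda+2k\rho\rangle/2}\qquad(\lambda,\lambda'\in P_n),
\]
together with the squared norms $g_\lambda$ of the $\mathsf{P}_\lambda$. The usual plumbing formula defines
\[
\tau^{(k)}_n(M):=\frac{F(\Gamma)}{F(\bullet)^s},\qquad
F(\Gamma):=\sum_{\lambda\in P_n^V}\prod_{v\in V}\frac{T_{\lambda_v}^{b_v}S_{0\lambda_v}^{2-\deg v}}{g_{\lambda_v}}\prod_{uv\in E}S_{\lambda_u\lambda_v}.
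\]
We will see in \S\ref{sec:limits} that $F(\bullet)\neq0$. For star-shaped trees this is the refined partition function of a Seifert manifold, normalized to be $1$ on $S^3$. For $k=1$ it is the WRT invariant.

For $\mu=\lambda+k\rho$, Macdonald's norm and evaluation formulas \cite{Mac} read
\[
g_\lambda=\prod_{\alpha\in\Delta^+}\prod_{j=1}^{m}\frac{1-q^{\langle\alpha,\mu\rangle+j}}{1-q^{\langle\alpha,\mu\rangle-j}},\qquad
S_{0\lambda}=q^{-k\langle\lambda,\rho\rangle}\prod_{\alpha\in\Delta^+}\prod_{j=0}^{m}\frac{1-q^{\langle\alpha,\mu\rangle+j}}{1-q^{k\langle\alpha,\rho\rangle+j}}.
\]
For $\lambda\in P_n$ and $\alpha\in\Delta^+$, one has $k\leq\langle\alpha,\mu\rangle\leq\kappa-k$. Hence these quantities, as well as $D_k(q^\mu)$ and $\eta(q)$, are finite and nonzero at $q=\zeta$. The formulas show that $S_{0\lambda}^2/g_\lambda$ is $\nabla(q^\mu)$ times a constant independent of $\lambda$. Rescaling all $g_\lambda$ by one constant does not change $\tau^{(k)}_n$, so from now on we assume $S_{0\lambda}^2/g_\lambda=\nabla(q^\mu)$.

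Let $A(\mu,\mu'):=A_\mu(q^{\mu'})$, which is symmetric by \ref{BA2}. For $\mu=\lambda+k\rho$ and $\mu'=\lambda'+k\rho$, property \ref{BA4} gives
\begin{align*}
A(\mu',\mu)&=c_{\lambda'}D_k(q^\mu)\mathsf{P}_{\lambda'}(q^\mu),\\
c_0D_k(q^{\mu'})=A(\mu',k\rho)&=c_{\lambda'}D_k(q^{k\rho})\mathsf{P}_{\lambda'}(q^{k\rho}).
\end{align*}
Dividing, one finds $S_{\lambda\lambda'}/(S_{0\lambda}S_{0\lambda'})=\eta\,A(\mu,\mu')/(D_k(q^\mu)D_k(q^{\mu'}))$. Therefore
\begin{equation}\label{eq:F}
F(\Gamma)=\eta^{s-1}\zeta^{-k^2\rho^2\tr B/2}\sum_{\mu\in(k\rho+P_n)^V}\prod_{v\in V}\zeta^{b_v\mu_v^2/2}\,\nabla(\zeta^{\mu_v})\prod_{uv\in E}\frac{A(\mu_u,\mu_v)}{D_k(\zeta^{\mu_u})D_k(\zeta^{\mu_v})},
\end{equation}
with all terms evaluated at $q=\zeta$. Proposition~\ref{prop:Mac} below shows that $\psi$, and hence $A$, can be evaluated there.

\section{Admissible collections}\label{sec:adm}

We now work in the chamber $1\in W$ and let $t$ be a free variable. As in \cite[\S2]{MT}, we isolate the identities required by the Neumann moves and solve them term by term.

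\subsection{Admissible collections}
A \emph{vertex series} is a formal series $1+\sum_{\gamma}c_\gamma z^\gamma$, with $\gamma$ running over $Q_+\setminus\{0\}$. An \emph{edge series} is a formal series $1+\sum_{\gamma,\gamma'}c_{\gamma,\gamma'}y^\gamma z^{\gamma'}$, with both $\gamma$ and $\gamma'$ running over $Q_+\setminus\{0\}$. The coefficients lie in $\ZZ[t^{\pm1}][[q]]$ unless stated otherwise.

\begin{definition}
A collection $(N,K,\varphi)$ of two vertex series and an edge series is \emph{admissible} if it satisfies:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\G_{yz}\big[N(x)\,\varphi(x,y)\,\varphi(x,z)\big]=\varphi(y,z)$;
\item\label{P2} $\G_{t^{-\rho}y}\big[N(x)\,K(x)^{-1}\varphi(x,y)\big]=K(y)^{-1}$.
\end{enumerate}
\end{definition}

The transform in \ref{P2} sends $x^\gamma$ to $q^{\gamma^2/2}t^{-\hgt\gamma}y^\gamma$. Property \ref{P1} forces $\varphi(y,z)=\varphi(z,y)$.

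\begin{theorem}\label{thm:adm}
Each vertex series $N$ belongs to exactly one admissible collection. Moreover, \ref{P1} has a unique solution $\varphi$ over any commutative ring containing $q$ and the coefficients of $N$.
\end{theorem}

\begin{proof}
Let $\Phi(\varphi)$ be the left-hand side of \ref{P1}. The coefficient of $x^0$ inside the brackets is $1$, and $x^\gamma$ is sent to a multiple of $(yz)^\gamma$. Hence $\Phi$ maps edge series to edge series. A nonconstant term of $\varphi$ with exponents $(\gamma,\gamma')$ contributes to $\Phi(\varphi)$ only in total height at least $2\hgt\gamma+\hgt\gamma'$, which exceeds $\hgt\gamma+\hgt\gamma'$. So the terms of $\Phi(\varphi)$ of a given height depend only on terms of $\varphi$ of smaller height. It follows that $\Phi$ has a unique fixed point, namely the coefficientwise limit of the iterates $\Phi^j(1)$.

Write $K^{-1}=\sum_\gamma L_\gamma z^\gamma$. For $\gamma\neq0$, the coefficient of $y^\gamma$ in \ref{P2} expresses $(1-q^{\gamma^2/2}t^{-\hgt\gamma})L_\gamma$ in terms of the $L_{\gamma'}$ of smaller height. The factor in parentheses is a unit, so $K$ exists and is unique.
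\end{proof}

\subsection{A key example: the Macdonald collection}
With the notation $(c;q)_\infty=\prod_{j\geq0}(1-cq^j)$, define
\begin{equation}\label{eq:NK}
K(z):=\prod_{\alpha\in\Delta^+}\frac{(qz^\alpha;q)_\infty}{(qt^{-1}z^\alpha;q)_\infty},\qquad
N(z):=K(z)\prod_{\alpha\in\Delta^+}\frac{(z^\alpha;q)_\infty}{(tz^\alpha;q)_\infty},
\end{equation}
and let $\varphi$ be the solution of \ref{P1} for this $N$. By the $q$-binomial theorem and Theorem~\ref{thm:adm}, the coefficients of $K^{\pm1}$, $N$, and $\varphi$ lie in the ring
\[
\ZZ\big[q,\,t^{\pm1},\,(1-q^j)^{-1}:j\geq1\big].
\]
In particular, one can substitute $t=q^k$ in them. At $t=q$, one has $N=\varphi=1$, and $K$ is the generating series of the Kostant partition function. The series $\varphi$ should be compared with the self-dual $q$-Harish-Chandra series of \cite{vMS}, which we do not use.

\begin{proposition}\label{prop:Mac}
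The collection $(N,K,\varphi)$ is admissible. At $t=q^k$, one has
\begin{equation}\label{eq:dictionary}
\begin{split}
\nabla(z)&=N(z)\big(z^{k\rho}K(z)\big)^{-2},\\
\frac{\psi(y,z)}{D_k(y)D_k(z)}&=y^{k\rho}K(y)\,z^{k\rho}K(z)\,\varphi(y,z)
\end{split}
\end{equation}
in the chamber $1\in W$. The coefficients of $\psi$ lie in $\ZZ[q^{\pm1}]$.
\end{proposition}

\begin{proof}
Let $t=q^k$ with $0<q<1$. The products in \eqref{eq:NK} become
\[
K(z)=\prod_{\alpha\in\Delta^+}\prod_{j=0}^m\frac{1}{1-q^{-j}z^\alpha},\qquad
N(z)=\prod_{\alpha\in\Delta^+}\prod_{j=0}^m\frac{1-q^jz^\alpha}{1-q^{-j}z^\alpha}.
\]
This gives the first line of \eqref{eq:dictionary}, and also $z^{k\rho}K(z)=z^{-m\rho}p(z)/D_k(z)$. So the second line of \eqref{eq:dictionary} holds with $\varphi$ replaced by
\[
\varphi_k(y,z):=\frac{(yz)^{m\rho}\psi(y,z)}{p(y)p(z)},
\]
which is an edge series by \ref{BA1} and \ref{BA2}. Substituting, one finds
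\begin{align*}
\frac{D_1(x)}{D_k(x)}\psi(x,y)\psi(x,z)&=N(x)\,\varphi_k(x,y)\,\varphi_k(x,z)\cdot(yz)^{-m\rho}p(y)p(z),\\
D_1(x)\psi(x,y)&=x^{-k\rho}N(x)\,K(x)^{-1}\varphi_k(x,y)\cdot y^{-m\rho}p(y).
\end{align*}
By the first of these, \ref{BA5} is \ref{P1} for $\varphi_k$. Hence $\varphi_k=\varphi|_{t=q^k}$ by the uniqueness in Theorem~\ref{thm:adm}. By the second one and \eqref{eq:shift}, the first identity in \eqref{eq:leaf} is \ref{P2} at $t=q^k$.

Each coefficient of the difference of the two sides of \ref{P2} lies in $\mathbb{Q}(q)[t^{\pm1}]$, and we have shown that it vanishes at $t=q^k$ for all $k\geq1$. Thus \ref{P2} holds. Finally, the coefficients of $N|_{t=q^k}$ lie in $\ZZ[q^{\pm1}]$. By Theorem~\ref{thm:adm}, so do those of $\varphi_k$, and hence those of $\psi$.
\end{proof}

Consequently, $\psi$ is defined for all $q\in\CC^\times$, and the identities of \S\ref{sec:BA} extend from $0<q<1$ as algebraic identities. In particular, \ref{BA3} says that $\psi(y,s_\alpha z)-y^{j\alpha}\psi(y,z)$ is divisible by $z^\alpha-q^j$ as a Laurent polynomial in $q,y,z$.

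\begin{lemma}\label{lem:growth}
Let $(q,t)$ range over a compact subset of $\{|q|<1\}\times\CC^\times$. The coefficients of $K^{\pm1}$, $N$, and $\varphi$ grow at most exponentially with the height, uniformly in $(q,t)$.
\end{lemma}

\begin{proof}
The products \eqref{eq:NK} and their inverses are holomorphic near the point where all $z^\alpha$, $\alpha\in\Delta^+$, vanish. This settles $K^{\pm1}$ and $N$. For a series $g$, let $\|g\|(\epsilon)$ be the sum of $|g_\gamma|\epsilon^{\hgt\gamma}$, and use the same notation in two variables. Choose $C>0$ and $0<\epsilon_0\leq1/4$ such that $\|N\|(\epsilon)\leq e^{C\epsilon}$ for $\epsilon\leq\epsilon_0$. Suppose that an edge series $g$ satisfies $\|g\|(\epsilon,\epsilon')\leq e^{2C\epsilon\epsilon'}$ for $\epsilon,\epsilon'\leq\epsilon_0$. Since $|q|<1$,
\[
\|\Phi(g)\|(\epsilon,\epsilon')\leq\|N\|(\epsilon\epsilon')\,\|g\|(\epsilon\epsilon',\epsilon)\,\|g\|(\epsilon\epsilon',\epsilon')\leq e^{C\epsilon\epsilon'(1+2\epsilon+2\epsilon')}\leq e^{2C\epsilon\epsilon'}.
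\]
So the bound holds for all $\Phi^j(1)$, and hence for $\varphi$.
\end{proof}

\section{The refined series}\label{sec:series}

We define the series of Theorems~\ref{thm:one} and~\ref{thm:two}, check that they converge, and compare them with the known ones.

\subsection{Weyl assignments and the $q$-series}
Take one torus variable $z_v$ for each vertex, and consider the rational function
\begin{equation}\label{eq:R}
R_\Gamma(z):=\prod_{v\in V}\nabla(z_v)\prod_{uv\in E}\frac{\psi(z_u,z_v)}{D_k(z_u)D_k(z_v)}.
\end{equation}
A \emph{Weyl assignment} is an element $\xi\in W^V$. Expanding $R_\Gamma$ in the chamber $\xi_v$ with respect to each $z_v$ gives a series
\[
R_{\Gamma,\xi}=\sum_{\ell\in k\delta+Q^V}c_\xi(\ell)\,z^\ell,\qquad c_\xi(\ell)\in\ZZ[q^{\pm1}].
\]
For $a\in H$, viewed as a coset in $Q^V$, define
\begin{equation}\label{eq:Yk}
\Y^{(k)}_{\xi,a}(q):=q^{-k^2\rho^2(3s+\tr B)/2}\sum_{\ell\in k\delta+a}c_\xi(\ell)\,q^{(\ell,\ell)_B/2}.
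\end{equation}

\begin{lemma}\label{lem:conv}
The series \eqref{eq:Yk} lies in $q^c\,\ZZ((q))$ for some $c\in\mathbb{Q}$, and it converges absolutely for $0<|q|<1$.
\end{lemma}

\begin{proof}
The exponents of $q$ in $c_\xi(\ell)$ are bounded in absolute value by a linear function of the norm of $\ell$. By the Cauchy estimates on \eqref{eq:domain}, the numbers $|c_\xi(\ell)|$ grow at most exponentially in that norm, locally uniformly in $q$. The form $(\,,)_B$ is positive definite, so the series converges both formally and absolutely. Since $Q$ is even and dual to $P$, the class of $(\ell,\ell)_B/2$ modulo $\ZZ$ is constant on $k\delta+a$.
\end{proof}

\subsection{The two-variable series}
For an admissible collection $(N,K,\varphi)$, write
\begin{equation}\label{eq:C}
\prod_{v\in V}N(z_v)K(z_v)^{\deg v-2}\prod_{uv\in E}\varphi(z_u,z_v)=\sum_{\gamma\in Q_+^V}c(\gamma)\,z^\gamma,
\end{equation}
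and define
\begin{equation}\label{eq:Yt}
\Y_a(q,t):=\sum_{\gamma\in a\cap Q_+^V}c(\gamma)\,t^{(\delta,\gamma)_B}\,q^{(\gamma,\gamma)_B/2}.
\end{equation}
Only finitely many $\gamma$ contribute below a given order in $q$, and both exponents are constant modulo $\ZZ$ on $a$. So \eqref{eq:Yt} lies in $\ZZ[t^{\pm1}][[q]]$ up to rational powers of $q$ and $t$. Unless stated otherwise, we use the Macdonald collection. Set
\[
\Delta_\Gamma:=\tfrac12\big((\delta,\delta)_B-\rho^2(3s+\tr B)\big).
\]

\begin{lemma}\label{lem:spec}
The series $\Y_a(q,t)$ converges absolutely for $0<|q|<1$ and $t\neq0$. One has $\Y^{(k)}_{\mathbf{1},a}(q)=q^{k^2\Delta_\Gamma}\Y_a(q,q^k)$.
\end{lemma}

\begin{proof}
Convergence follows from Lemma~\ref{lem:growth}. By \eqref{eq:dictionary}, the series $R_{\Gamma,\mathbf{1}}$ is $z^{k\delta}$ times \eqref{eq:C} at $t=q^k$. Now expand $(k\delta+\gamma,k\delta+\gamma)_B$ in \eqref{eq:Yk}.
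\end{proof}

\subsection{Relation with the series $\widehat{Z}_a(q)$}\label{sec:relation}
For $k=1$, one has $R_\Gamma=\prod_vD_1(z_v)^{2-\deg v}$. Thus \eqref{eq:Yk} is the series of \cite[\S3]{MT} for the Kostant collection and the assignment $\xi$. The exponents used there are $-2\ell$, and the generalized $\mathrm{Spin}^c$-structure is $-2(\delta+a)$. The average over $\xi$ is the principal value defining $\widehat{Z}_a(q)$ in \cite{Par}; see \cite[\S3.4]{MT}.

Let $W$ act on $H$ by $k\delta+w\cdot a=w(k\delta+a)$. The sum of the degrees of the vertices is even, so \ref{BA2} shows that $R_\Gamma$ is invariant under the diagonal action of $W$. Hence $\Y^{(k)}_{w\xi,w\cdot a}=\Y^{(k)}_{\xi,a}$. For $k=1$, only the values of $\xi$ at vertices of degree at least $3$ matter. For a star-shaped tree, it follows that
\[
\widehat{Z}_a(q)=\frac{q^{\Delta_\Gamma}}{|W|}\sum_{w\in W}\Y_{w\cdot a}(q,q).
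\]

If $\Gamma$ is a single vertex of weight $-b$, then $R_\Gamma=\nabla$, and $\xi$ plays no role. Up to a factor $\pm q^c$ independent of $a$, the series $\widehat{Z}^{(k)}_a(q)$ is then the constant term in $z$ of
\[
\prod_{\alpha\in\Delta}\frac{(z^\alpha;q)_\infty}{(tz^\alpha;q)_\infty}\sum_{\ell\in a-2k\rho}q^{\ell^2/2b}z^{-\ell}\qquad\mbox{at $t=q^k$.}
\]
This is the integral of the Macdonald weight against a theta function which defines the refined series of the lens space in \cite{GPV,GPPV}, up to normalization and a shift of the label. This proves Theorem~\ref{thm:one}(ii). For $b=1$, Lemma~\ref{lem:leaf} gives
\begin{equation}\label{eq:S3}
\widehat{Z}^{(k)}(S^3;q)=|W|\,\eta(q).
\end{equation}

\section{Invariance of the series}\label{sec:inv}

In this section, $\Gamma_\circ$ is obtained from $\Gamma$ by one move, and $H_\circ$ is identified with $H$ as in Lemma~\ref{lem:move}.

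\begin{theorem}\label{thm:inv}
\begin{enumerate}[(i)]
\item If $\xi_\circ\in W^{V_\circ}$ restricts to $\xi\in W^V$, then $(\Gamma_\circ,\xi_\circ)$ and $(\Gamma,\xi)$ give the same series \eqref{eq:Yk}.
\item For any admissible collection, $\Gamma_\circ$ and $\Gamma$ give the same series \eqref{eq:Yt}. Moreover, $\Delta_{\Gamma_\circ}=\Delta_\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $x$ for the variable at the new vertex, and $y$ for the product of the variables at its neighbors. Group the terms of \eqref{eq:Yk} for $\Gamma_\circ$ according to $\pi(\ell)$. By \eqref{eq:schur}, the sum for $\Gamma_\circ$ becomes the sum for $\Gamma$ with $R_{\Gamma,\xi}$ replaced by $\G_y[R_{\Gamma_\circ,\xi_\circ}]$. The factors not involving $x$ can be taken out of $\G_y$. Indeed, all the coefficients grow at most exponentially, so the sums converge absolutely.

Similarly, the series \eqref{eq:Yt} for $\Gamma_\circ$ is computed on $\Gamma$ after substituting
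\begin{equation}\label{eq:subst}
x^\gamma\mapsto q^{\gamma^2/2}\,t^{(\deg 0-2)\hgt\gamma}\,y^\gamma
\end{equation}
in \eqref{eq:C}. Here each coefficient is a finite sum, as $\pi$ has finite fibers on $Q_+^{V_\circ}$.

\smallskip
\noindent\emph{Step \textup{(A$-$)}.}
Let $u$ and $v$ be the neighbors of the new vertex. Their degrees do not change. To pass from $R_\Gamma$ to $R_{\Gamma_\circ}$, one replaces the factor $\psi(z_u,z_v)$ by
\[
\frac{D_1(x)}{D_k(x)}\,\psi(x,z_u)\,\psi(x,z_v).
\]
By \ref{BA5}, the transform $\G_y$ sends this back to $\psi(z_u,z_v)$, whichever chamber is assigned to the new vertex. The power of $q$ in front of \eqref{eq:Yk} does not change, so (i) holds.

In \eqref{eq:C}, the factor $\varphi(z_u,z_v)$ is replaced by $N(x)\varphi(x,z_u)\varphi(x,z_v)$. By \ref{P1}, the substitution \eqref{eq:subst} undoes this. Both $(\delta,\delta)_B$ and $3s+\tr B$ are unchanged, so (ii) holds.

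\smallskip
\noindent\emph{Step \textup{(B$-$)}.}
Let $v$ be the neighbor of the new leaf. Then
\[
R_{\Gamma_\circ}=R_\Gamma\cdot\frac{1}{D_k(z_v)}\cdot D_1(x)\,\psi(x,z_v).
\]
The first two factors are expanded in the same chamber $\xi_v$ with respect to $z_v$, so their expansions can be multiplied. By \eqref{eq:leaf}, one has
\[
\G_y[R_{\Gamma_\circ,\xi_\circ}]=q^{k^2\rho^2/2}R_{\Gamma,\xi}.
\]
Since $3s+\tr B$ grows by $1$, the power of $q$ in front of \eqref{eq:Yk} cancels the extra factor. So (i) holds.

The product \eqref{eq:C} is multiplied by $K(z_v)N(x)K(x)^{-1}\varphi(x,z_v)$. By \ref{P2}, the substitution \eqref{eq:subst} sends this to $1$. By \eqref{eq:schur}, the number $(\delta,\delta)_B$ grows by $\rho^2$, so $\Delta_\Gamma$ is unchanged. Thus (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(i) and Theorem~\ref{thm:two}]
Combine Theorem~\ref{thm:inv} with Proposition~\ref{prop:Mac} and Lemmas~\ref{lem:conv} and~\ref{lem:spec}. The average over $\xi$ is invariant because each $\xi$ has exactly $|W|$ extensions to $V_\circ$.
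\end{proof}

\begin{remark}
By Theorems~\ref{thm:adm} and~\ref{thm:inv}, every vertex series $N$ gives an invariant in two variables. So invariance alone does not identify the refinement, just as it does not identify $\widehat{Z}_a(q)$ in \cite{AJK}. What ties the Macdonald collection to refined Chern--Simons theory is the next section.
\end{remark}

\section{Radial limits}\label{sec:limits}

We now prove Theorem~\ref{thm:one}(iii). Fix $k$, $n$, and $\xi$, and let $q=\zeta e^{-\hbar}$ with $\hbar\to0^+$. Define
\begin{equation}\label{eq:Omega}
\Omega(a):=|H|^{-1/2}\sum_{\nu\in H}e^{\pi i\kappa(\nu,\nu)_B+2\pi i(\nu,k\delta+a)_B}.
\end{equation}
The summands do not depend on the representatives of $\nu$ and $a$.

Let $\Lambda:=P/\kappa Q$. For $\mu\in\Lambda$ and $u\in P\otimes\CC$, let $z(\mu,u)$ be the point $\ell\mapsto\zeta^{\langle\mu,\ell\rangle}e^{i\langle u,\ell\rangle}$ of the torus. The expressions $\zeta^{\langle\mu,\mu'\rangle}$ and $\zeta^{\mu^2/2}$ are well defined on $\Lambda$.

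\subsection{A Gaussian integral}
The reciprocity formula for Gauss sums \cite{DT}, applied to the negative-definite form $B$, states that for $\ell\in k\delta+a$,
\[
\sum_{\mu\in\Lambda^V}\zeta^{\langle\mu,B\mu\rangle/2+\langle\mu,\ell\rangle}=C^s\,\Omega(a)\,\zeta^{(\ell,\ell)_B/2},\qquad C:=e^{-\pi ir/4}|\Lambda|^{1/2}.
\]
Hence
\begin{equation}\label{eq:total}
\sum_{a\in H}\Omega(a)\,\Y^{(k)}_{\xi,a}(q)=q^{-k^2\rho^2(3s+\tr B)/2}\,C^{-s}\,I(\hbar),
\end{equation}
where
\[
I(\hbar):=\sum_{\mu\in\Lambda^V}\zeta^{\langle\mu,B\mu\rangle/2}\sum_\ell c_\xi(\ell)\,\zeta^{\langle\mu,\ell\rangle}e^{-\hbar(\ell,\ell)_B/2}.
\]

Let $\varepsilon:=\sqrt\hbar$. Let $\mathbb{E}$ denote integration against $e^{\langle X,BX\rangle/2}dX$ over the contour $\operatorname{Im}X_v=\xi_v\rho$ in $(P\otimes\CC)^V$, normalized by $\mathbb{E}[1]=1$. Then
\[
\mathbb{E}\big[e^{i\varepsilon\langle\ell,X\rangle}\big]=e^{-\hbar(\ell,\ell)_B/2}.
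\]
On this contour, the point $z_v=z(\mu_v,\varepsilon X_v)$ satisfies $|z_v^\alpha|\leq e^{-\varepsilon}$ for $\alpha\in\xi_v\Delta^+$. For small $\varepsilon$, it therefore lies in the domain \eqref{eq:domain}, and the series $R_{\Gamma,\xi}$ converges uniformly on the contour. Thus
\begin{equation}\label{eq:I}
I(\hbar)=\sum_{\mu\in\Lambda^V}\zeta^{\langle\mu,B\mu\rangle/2}\,\mathbb{E}\big[R_\Gamma(z)\big],\qquad z_v=z(\mu_v,\varepsilon X_v).
\end{equation}

\begin{lemma}\label{lem:asym}
For each $\mu$, the integrand in \eqref{eq:I} expands as a Laurent series in $\varepsilon$ whose coefficients are polynomials in $X$ and in the $\langle\alpha,X_v\rangle^{-1}$. Integrating term by term gives an asymptotic expansion of $I(\hbar)$ as $\varepsilon\to0^+$.
\end{lemma}

\begin{proof}
The numerator of $R_\Gamma$ is bounded on the contour. Each factor of the denominator has the form
\[
1-\omega\exp\big(i\varepsilon\langle\alpha,X_v\rangle-j\varepsilon^2\big)
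\]
with $\omega$ a root of unity. On the contour, $\operatorname{Im}\langle\alpha,X_v\rangle$ is a fixed nonzero integer, so the modulus of this factor is at least a constant times $\varepsilon$. Hence $R_\Gamma$ is uniformly bounded by a fixed power of $1/\varepsilon$, and the region $|X|>\varepsilon^{-1/2}$ contributes less than any power of $\varepsilon$.

On the region $|X|\leq\varepsilon^{-1/2}$, the point $(\varepsilon X,\varepsilon^2)$ is close to the origin. The integrand is a holomorphic function of this point, divided by one factor $\varepsilon(i\langle\alpha,X_v\rangle-j\varepsilon)$ for each factor above with $\omega=1$. Expand the holomorphic function by Taylor's formula, and the inverses of these factors as geometric series. Since $|\langle\alpha,X_v\rangle|\geq1$, the remainder after order $d$ is at most $\varepsilon^{d+1}$ times a polynomial in $|X|$. This bound is integrable, and the statement follows.
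\end{proof}

A priori, this expansion contains negative powers of $\varepsilon$. We show next that they cancel.

\subsection{Pruning the tree}
A \emph{state} is a family of power series $f(\mu,u)\in\CC[[u,\hbar]]$ indexed by $\mu\in\Lambda$. It is \emph{symmetric} if $f(w\mu,wu)=f(\mu,u)$ for all $w\in W$. We write $f_0(\mu)$ for its value at $u=0$ and $\hbar=0$. A Laurent polynomial in $z$ and $q$ defines a state by the substitution $z=z(\mu,u)$, $q=\zeta e^{-\hbar}$.

For an integer $b$, a real number $\beta>0$, and a symmetric state $f$, define
\begin{equation}\label{eq:T}
(\mathcal{T}_{b,\beta}f)(\mu',u'):=\sum_{\mu\in\Lambda}\zeta^{b\mu^2/2+\langle\mu,\mu'\rangle}\Big[e^{\hbar\partial^2/2\beta}\Big(D_1(z)\,f(\mu,u)\,\psi(z,z')\Big)\Big]_{u=u'/\beta}.
\end{equation}
Here $z=z(\mu,u)$, $z'=z(\mu',u')$, and $\partial^2$ is the Laplacian in $u$. The operator $\hbar\partial^2$ preserves the grading with $\deg u=1$ and $\deg\hbar=2$, so \eqref{eq:T} is again a state.

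\begin{lemma}\label{lem:prune}
There is a symmetric state $f'$ such that $\mathcal{T}_{b,\beta}f=D_kf'$. For $\mu'\in k\rho+P_n$, it satisfies
\begin{equation}\label{eq:f0}
f'_0(\mu')=\sum_{\mu\in k\rho+P_n}\zeta^{b\mu^2/2}\,\nabla(\zeta^\mu)\,\frac{A(\mu,\mu')}{D_k(\zeta^\mu)D_k(\zeta^{\mu'})}\,f_0(\mu)\qquad\mbox{at $q=\zeta$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $J:=\mathcal{T}_{b,\beta}f$. The substitution $(\mu,u)\mapsto(w\mu,wu)$ in \eqref{eq:T} and \ref{BA2} give
\begin{equation}\label{eq:anti}
J(w\mu',wu')=\sgn(w)\,J(\mu',u').
\end{equation}

Fix $\mu'$. In $\CC[[u',\hbar]]$, the series $D_k(z')$ is a unit times the product of the linear forms $\langle\alpha,u'\rangle-ij\hbar$, over the pairs $(\alpha,j)$ with
\[
\alpha\in\Delta^+,\qquad |j|<k,\qquad \langle\alpha,\mu'\rangle\equiv j \bmod\kappa.
\]
These forms are pairwise non-proportional, and the ring is factorial. So to prove that $D_k$ divides $J$, it suffices to show that $J$ vanishes on each hyperplane $\langle\alpha,u'\rangle=ij\hbar$.

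On this hyperplane, one has $z'^{\alpha}=q^j$ and $s_\alpha u'=u'-ij\hbar\alpha$. By \ref{BA3},
\[
\zeta^{\langle\mu,s_\alpha\mu'\rangle}\psi(z,s_\alpha z')=\zeta^{\langle\mu,\mu'\rangle}e^{ij\langle\alpha,u\rangle}\psi(z,z').
\]
Moreover, for any power series $g(u)$,
\[
e^{\hbar\partial^2/2\beta}\big(e^{ij\langle\alpha,u\rangle}g\big)(u)=e^{ij\langle\alpha,u\rangle-j^2\hbar/\beta}\,\big(e^{\hbar\partial^2/2\beta}g\big)\big(u+ij\hbar\alpha/\beta\big).
\]
At $u=s_\alpha u'/\beta$, one has $ij\langle\alpha,u\rangle=j^2\hbar/\beta$ and $u+ij\hbar\alpha/\beta=u'/\beta$. So the exponential factor equals $1$, and $J(s_\alpha\mu',s_\alpha u')=J(\mu',u')$ on the hyperplane. Together with \eqref{eq:anti}, this shows that $J$ vanishes there. Hence $f':=J/D_k$ is a state, and it is symmetric by \eqref{eq:anti}.

Now set $u'=0$ and $\hbar=0$ in \eqref{eq:T}, and average over the substitutions $\mu\mapsto w\mu$. This gives
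\[
J_0(\mu')=\frac1{|W|}\sum_{\mu\in\Lambda}\zeta^{b\mu^2/2}D_1(\zeta^\mu)\,f_0(\mu)\,A(\mu,\mu'),
\]
with a summand that is invariant under $W$. By \ref{BA2},
\[
A(\mu,\mu')=\sum_{w\in W}\sgn(w)\,\zeta^{\langle\mu,w\mu'\rangle}\psi(\zeta^{\mu},\zeta^{w\mu'}).
\]
If $D_k(\zeta^\mu)=0$, then $\langle\alpha,\mu\rangle\equiv j \bmod \kappa$ for some root $\alpha$ and some $|j|<k$. By \ref{BA3}, each term of the last sum is then unchanged by $\mu\mapsto s_\alpha\mu$. As $A$ changes sign under this reflection, $A(\mu,\mu')=0$.

It remains to describe the $\mu$ with $D_k(\zeta^\mu)\neq0$. The alcove defined by $0\leq\langle\alpha,\mu\rangle\leq\kappa$ for $\alpha\in\Delta^+$ is a fundamental domain for $W\ltimes\kappa Q$, and its interior points have trivial stabilizers. In the alcove, $D_k(\zeta^\mu)\neq0$ means that $k\leq\langle\alpha,\mu\rangle\leq\kappa-k$ for all $\alpha\in\Delta^+$, that is, $\mu\in k\rho+P_n$. So these $\mu$ form free $W$-orbits in $\Lambda$ with representatives $k\rho+P_n$. Since $D_1=\nabla/D_k$, we obtain \eqref{eq:f0}.
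\end{proof}

\begin{theorem}\label{thm:limit}
The function $I(\hbar)$ has an asymptotic expansion in $\CC[[\hbar]]$ which does not depend on $\xi$. Its constant term is
\[
|W|\,\eta(\zeta)^{1-s}\,\zeta^{k^2\rho^2\tr B/2}\,F(\Gamma).
\]
\end{theorem}

\begin{proof}
Choose a root vertex $o$, and let $v^+$ be the parent of a vertex $v\neq o$. Starting from the leaves, define $\beta_v:=-b_v-\sum_c1/\beta_c$, where $c$ runs over the children of $v$. These are the pivots in the Gaussian elimination of $-B$, so they are positive, and
\[
\langle X,BX\rangle=-\beta_oX_o^2-\sum_{v\neq o}\beta_v\big(X_v-X_{v^+}/\beta_v\big)^2.
\]
Using Lemma~\ref{lem:prune}, define symmetric states $f_v$ for $v\neq o$ recursively by
\[
D_kf_v=\mathcal{T}_{b_v,\beta_v}\Big(\prod_cf_c\Big).
\]

We compute the expansion in Lemma~\ref{lem:asym} by summing over $\mu_v$ and integrating over $X_v$ one vertex at a time, starting from the leaves. Each coefficient of that expansion is a finite sum of absolutely convergent integrals, so Fubini's theorem applies. Put $u_v=\varepsilon X_v$. We claim that eliminating $v$ and its descendants leaves the factor $f_v(\mu_{v^+},u_{v^+})$.

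Assume this for the children of $v$. By \eqref{eq:R}, apart from the Gaussian density, the factors coming from $v$, its descendants, and the edge $vv^+$ are then
\[
\zeta^{b_v\mu_v^2/2+\langle\mu_v,\mu_{v^+}\rangle}\,D_1(z_v)\prod_cf_c(\mu_v,u_v)\,\frac{\psi(z_v,z_{v^+})}{D_k(z_{v^+})}.
\]
The coefficient of each power of $\varepsilon$ in this expression is a polynomial in $X_v$. On any shifted contour, integrating a polynomial against the normalized density $e^{-\beta_v(X_v-X_{v^+}/\beta_v)^2/2}$ amounts to applying $e^{\hbar\partial^2/2\beta_v}$ and evaluating at $u_v=u_{v^+}/\beta_v$. Summing over $\mu_v$, we obtain \eqref{eq:T} divided by $D_k(z_{v^+})$. This proves the claim.

At the root, we are left with
\[
I(\hbar)\sim\sum_{\mu\in\Lambda}\zeta^{b_o\mu^2/2}\Big[e^{\hbar\partial^2/2\beta_o}\Big(\nabla(z)\prod_cf_c(\mu,u)\Big)\Big]_{u=0}.
\]
This lies in $\CC[[\hbar]]$ and does not involve $\xi$. At $\hbar=0$, the summand is invariant under $W$ and vanishes when $D_k(\zeta^\mu)=0$. So the constant term is $|W|$ times the sum over $\mu\in k\rho+P_n$. Applying \eqref{eq:f0} at every other vertex, we find $|W|$ times the sum in \eqref{eq:F}.
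\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(iii)]
Let $\sigma:=C\,\eta(\zeta)\,\zeta^{3k^2\rho^2/2}$, which is nonzero. By \eqref{eq:S3}, \eqref{eq:total}, and Theorem~\ref{thm:limit},
\[
\lim_{\hbar\to0^+}\frac{1}{\widehat{Z}^{(k)}(S^3;q)}\sum_{a\in H}\Omega(a)\,\Y^{(k)}_{\xi,a}(q)=\frac{F(\Gamma)}{\sigma^s}.
\]
For $\Gamma=\bullet$, the left-hand side is $1$. Hence $F(\bullet)=\sigma\neq0$, and the right-hand side is $\tau^{(k)}_n(M)$.
\end{proof}

\section{Examples}\label{sec:examples}

We take $Q=A_1$, with positive root $\alpha$, and write $\gamma=(n_v\alpha)_{v\in V}$. The exponent of $q$ in \eqref{eq:Yt} is then $\sum_{u,v}(-B^{-1})_{uv}\,n_un_v$. The factor in \eqref{eq:C} at a leaf is
\[
\frac{N(z)}{K(z)}=\sum_{j\geq0}e_j\,z^{j\alpha},\qquad e_j:=\prod_{i=0}^{j-1}\frac{t-q^i}{1-q^{i+1}}.
\]

\subsection{The manifold $\mathbb{RP}^3$}
Let $\Gamma$ be one vertex of weight $-2$, and let $k=2$. With $[2]:=q+q^{-1}$, one has
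\[
\nabla=(z^{2\alpha}+z^{-2\alpha})-(2+[2])(z^\alpha+z^{-\alpha})+2+2[2].
\]
Hence
\[
\widehat{Z}^{(2)}_0=2q^{-1}\big(1+[2]+q^2\big),\qquad \widehat{Z}^{(2)}_\alpha=-2q^{-1/2}\big(2+[2]\big),
\]
while $\widehat{Z}^{(2)}(S^3)=2q^{-3}(1-q^2)(1-q^3)$. At level $n=0$, one has $\zeta=i$ and $\Omega=\sqrt2$ for both classes. The numerator and the denominator in Theorem~\ref{thm:one}(iii) both tend to $4i-4$, in agreement with $\tau^{(2)}_0=1$.

\subsection{The Brieskorn sphere $\Sigma(2,3,7)$}
Let $\Gamma$ have a central vertex of weight $-1$ and three leaves of weights $-2,-3,-7$. Number the vertices $0,1,2,3$ in this order. Then
\[
-B^{-1}=\begin{pmatrix}42&21&14&6\\21&11&7&3\\14&7&5&2\\6&3&2&1\end{pmatrix},\qquad (\delta,\gamma)_B=n_0,\qquad \Delta_\Gamma=\tfrac12.
\]
Terms with $n_0\geq1$ have order at least $42$ in $q$, and for $n_0=0$ the edges contribute $1$. Therefore
\begin{align*}
\Y(q,t)&=\sum_{n_1,n_2,n_3\geq0}e_{n_1}e_{n_2}e_{n_3}\,q^{11n_1^2+5n_2^2+n_3^2+14n_1n_2+6n_1n_3+4n_2n_3}+O(q^{42})\\
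&=1+(t-1)\big(q+q^2+q^3+(t+1)q^4+(t+1)q^5\big)+O(q^6).
\end{align*}
At $t=q$, one has $e_1=-1$ and $e_j=0$ for $j\geq2$. The triple sum becomes
\[
1-q-q^5+q^{10}-q^{11}+q^{18}+q^{30}-q^{41},
\]
which matches the first terms of $q^{-1/2}\widehat{Z}(q)$ computed in \cite{GM,MT}.

\subsection{Two lens spaces}
Consider the chains with weights $(-7,-2,-2,-2)$ and $(-3,-5,-2)$. They present the lens spaces $L(25,4)$ and $L(25,9)$, up to a common choice of orientation. The diagonals of $-B^{-1}$ are
\[
\tfrac1{25}(4,21,26,19)\qquad\mbox{and}\qquad\tfrac1{25}(9,6,14).
\]
For both chains, $3s+\tr B=-1$, the diagonal entries at the two leaves add up to $23/25$, and the entry pairing the two leaves is $1/25$. For $k=1$ only the leaves contribute to $R_\Gamma$, so the two manifolds have the same series $\sum_a\widehat{Z}_a(q)$. The same argument applies to every root lattice.

The refinement separates them. All entries of $-B^{-1}$ are positive. Hence the smallest positive exponent of $q$ in $\sum_a\Y_a(q,t)$ is $4/25$ for the first chain, with coefficient $t-1$ times a power of $t$. For the second chain, no positive exponent is smaller than $6/25$.

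\end{document}
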